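\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fD}{\mathfrak{D}}
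\newcommand{\ov}{\overline}

\title{Superpotential algebras, centres and signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Davison proved that the fundamental group algebra of a closed oriented aspherical manifold can be exact Calabi-Yau, and hence can be a superpotential algebra, only if it has a nontrivial central unit. We show that this condition characterises exactness, as he conjectured, but that there is a second topological obstruction to a superpotential: a signature twisted by a central element. In odd dimensions at least five there is no further obstruction. We compute the new obstruction in two general situations. It follows that the mapping torus of a periodic diffeomorphism of an aspherical manifold of odd Euler characteristic gives a superpotential algebra exactly when the period is odd. It also follows that in every dimension at least five there is an aspherical manifold with a circle action whose rational fundamental group algebra is not a superpotential algebra.
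\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $M$ be a closed oriented aspherical manifold of dimension $d$, and let $k$ be a field of characteristic zero. The algebra $k[\pi_1(M)]$ is Calabi-Yau, and Ginzburg \cite{Gin} conjectured a superpotential description of it for $d=3$. Such descriptions exist for graded 3-Calabi-Yau algebras, by Bocklandt \cite{Boc}, and for complete Calabi-Yau algebras, by Van den Bergh \cite{VdB}. Davison \cite{Dav} found that group algebras behave differently. Superpotential algebras are \emph{exact} Calabi-Yau, and his main theorem \cite[Theorem 6.1.3, Corollary 6.1.4]{Dav} says that exactness forces $k[\pi_1(M)]$ to contain a nontrivial central unit. This excludes hyperbolic manifolds. In the other direction he constructed superpotentials for products of surfaces with a circle, and Mistry \cite{Mis} treated a class of mapping tori of periodic surface automorphisms.

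We ask what else can prevent a superpotential description. For exactness, nothing else does: $k[\pi_1(M)]$ is exact Calabi-Yau if and only if $\pi_1(M)$ has nontrivial centre. Theorem \ref{exact} lists all the exact structures, proving \cite[Conjecture 6.1.5]{Dav}.

For superpotentials there is a second obstruction, and this is our main subject. Each central element $z$ determines a class $\sigma(M,z)$ in an $L$-group. If $d\geq5$ is odd, then $k[\pi_1(M)]$ is a superpotential algebra if and only if $\sigma(M,z)=0$ for some central $z\neq1$. If $d\geq 6$ is even, the same condition characterises presentations with the standard symplectic form (Theorem \ref{criterion}). We turn this into geometry in both directions.
\begin{itemize}
\item Suppose that a map $M\to(S^1)^j$ has a regular fibre of odd Euler characteristic and sends the centre of $\pi_1(M)$ into $2\ZZ^j$. If $d$ is odd or $k\subset\RR$, then $k[\pi_1(M)]$ is not a superpotential algebra (Theorem \ref{obstruction}).
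\item Suppose that $d\geq5$, that the circle acts effectively on $M$, and that the fixed set of $-1\in S^1$ has a nowhere zero normal vector field. Then $k[\pi_1(M)]$ is a superpotential algebra (Theorem \ref{circle}).
\end{itemize}
Together these settle the question for periodic mapping tori with fibre of odd Euler characteristic, where the answer depends only on the parity of the period (Corollary \ref{parity}). They also show that, over $\QQ$, the converse of \cite[Corollary 6.1.4]{Dav} fails in every dimension $d\geq5$ (Corollary \ref{examples}). We do not settle the existence problem in dimensions three and four.

Several of the methods have earlier sources. The construction of potentials in Section \ref{darboux} is a noncommutative, global form of the Darboux arguments of Brav, Bussi and Joyce \cite{BBJ} and of Bouaziz and Grojnowski \cite{BG}, combined with Ranicki's algebraic surgery. In Lemma \ref{primes} we use that exponentially many simplices of volume $1/n!$ form a thin complex. This idea, with the scale $\sqrt n$, comes from OpenAI's work on the Bass conjecture \cite{OAI}, although we do not use the results of that paper. Lemma \ref{laurent} is a twisted version of part of Karoubi's theorem on Witt groups of Laurent rings (see \cite{OP}). Proposition \ref{vanish} uses characteristic submanifolds in the manner of Browder and Livesay \cite{BL}.

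\subsection{Structure of the paper}
Section 2 fixes notation and defines $\sigma(M,z)$. Section 3 relates superpotential presentations to Poincar\'e complexes. Section 4 contains the group theory needed for exactness, and Section 5 contains the computations of $\sigma(M,z)$. The main results and the examples are in Section 6. Section 7 records what remains open.

\section{Definitions and notation}
\subsection{Standing conventions}
Throughout, $k$ is a field of characteristic zero and $M$ is a smooth, closed, connected, oriented, aspherical manifold of dimension $d\geq1$. (In \cite{Dav} such manifolds are called acyclic.) We put $G=\pi_1(M)$, which is torsion-free, and $A=k[G]$. Gradings are homological. We write $\partial$ for differentials and $D$ for the de Rham differential. In formulas for graded objects, $\pm$ denotes a sign depending only on degrees.

\subsection{Calabi-Yau conditions}
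Give $A^e=A\otimes A^{\mathrm{op}}$ the involution $\ov{a\otimes b}=b\otimes a$, and give $A$ the involution $\bar g=g^{-1}$. The homomorphism
\[
\delta:A\to A^e,\qquad g\mapsto g\otimes g^{-1},
\]
respects these involutions. Induction along $\delta$ is exact and takes the trivial module to the bimodule $A$. So Poincar\'e duality induces an isomorphism $A^\vee[d]\to A$ in the derived category of bimodules. We write $[M]\in\HH_d(A)$ for its class.

A class in $\HH_d(A)$ is \emph{nondegenerate} if it corresponds to an isomorphism $A^\vee[d]\to A$. It is \emph{exact} if it lies in the image of $B:\HC_{d-1}(A)\to\HH_d(A)$. The algebra $A$ is \emph{exact Calabi-Yau} if some class has both properties.

\begin{lem}\label{units}
The nondegenerate classes are the $\lambda z[M]$ with $\lambda\in k^\times$ and $z\in G$ central.
\end{lem}
\begin{proof}
By \cite[Proposition 5.2.6]{Dav} they are the $u[M]$ with $u$ a central unit. The description of such units is well known (see also \cite[\S4]{Li}). Both $u$ and $u^{-1}$ are supported on the subgroup of elements with finitely many conjugates. This subgroup is torsion-free, hence abelian \cite[Chapter 4, \S1]{Pas}, hence orderable. So $u=\lambda z$ for a group element $z$.
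\end{proof}

\subsection{Poincar\'e complexes}
Let $S$ be a $k$-algebra with a $k$-linear involution. A $d$-dimensional \emph{Poincar\'e complex} $(P,\theta)$ is a bounded complex $P$ of finitely generated free $S$-modules together with a cycle $\theta\in(P\otimes_SP)_d$. The cycle must be fixed by the Koszul flip $T$ and must induce a homotopy equivalence $P^\vee[d]\to P$. Since $2$ is invertible, it suffices to specify a $T$-invariant homology class. We also allow complexes that are only quasi-isomorphic to such a $P$.

Call $(P,\theta)$ \emph{strict} if $P^\vee[d]\to P$ is an isomorphism of complexes. Call it \emph{split} if it is strict and, when $d=2m$, the form on $P_m$ has a hyperbolic basis.

The cobordism groups $L_d(S)$ of Poincar\'e complexes are 4-periodic, and $L_{2m}(S)$ is the Witt group of $(-1)^m$-hermitian forms on free modules. Chains on covering spaces give the symmetric signature $\Omega_d(B\Gamma)\to L_d(k[\Gamma])$, which is compatible with products. We refer to \cite{Ran80} and \cite[\S\S1--3]{Ran92} for this theory, and use the following facts.
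\begin{enumerate}
\item[(L1)] A Poincar\'e complex has class zero if and only if it is homotopy equivalent to a split one. Indeed, a null-cobordant complex is equivalent to the algebraic boundary of a symmetric complex, and this boundary is split once the symmetric structure is made strictly $T$-invariant. The class of a strict complex of dimension $2m$ is that of its middle form.
\item[(L2)] Let $S$ be a Laurent polynomial ring over $k$ with an involution, extended to $S[t]$ by $\bar t=ut$, where $u\bar u=1$. Every element in the kernel of $L_d(S[t])\to L_d(S[t^{\pm1}])$ is represented by a complex that becomes acyclic when $t$ is inverted. This is exactness of the localisation sequence \cite{Bal}.
\item[(L3)] Products with the symmetric signatures of the coordinate subtori give an isomorphism $\bigoplus_{I\subset\{1,\dots,j\}}L_{d-|I|}(k)\to L_d(k[\ZZ^j])$. This is the Shaneson--Ranicki splitting \cite{MR}.
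\item[(L4)] For a complex vector bundle with a nondegenerate hermitian form, let $\sgn$ be the Chern character of its positive part minus that of its negative part. Skew-hermitian forms are first multiplied by $i$. Evaluating forms at unitary characters gives an injection
\[
\sgn:L_{2m}(\RR[\ZZ^j])\to\Ho^{\mathrm{even}}(\Hom(\ZZ^j,S^1);\QQ).
\]
Indeed, by (L3) the source is free abelian on the subtori with $|I|\equiv 2m \pmod 4$, and these go to nonzero multiples of distinct basis monomials \cite{GM,Lus}.
\end{enumerate}

For central $z\in G$, the elements $z\otimes1$ and $1\otimes z$ act identically on $A$. So the class $z[M]$ is $T$-invariant.

\begin{defn}
The \emph{twisted signature} $\sigma(M,z)\in L_d(A^e)$ is the class of $(A,z[M])$.
\end{defn}

Its vanishing is unaffected if $z[M]$ is multiplied by a nonzero scalar.

\section{Superpotential algebras and Poincar\'e complexes}
\subsection{Ginzburg's dg algebra}
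We follow \cite[\S4.3]{Dav}, with degrees negated. Let $A_0$ be a \emph{smooth} algebra, meaning that it is finitely generated and $\Omega^1A_0$ is a projective bimodule. Let $\cA$ be the tensor algebra of a finitely generated free $A_0$-bimodule in positive degrees. Assume that the kernel of $D:\cA_\cyc\to\DR^1(\cA)$ is $k$, where $\cA_\cyc=\cA/[\cA,\cA]$.

Let $\omega\in\DR^2(\cA)$ be a bisymplectic form of degree $d-2$, and let $\partial$ be a differential on $\cA$ preserving $\omega$. The moment map $\mu\in[\cA,\cA]$ satisfies $D\mu=\iota_\Delta\omega$, where $\Delta(a)=a\otimes1-1\otimes a$. The associated \emph{GDGA} of dimension $d$ is $\fD=\cA\langle t\rangle$, with $\partial t=\mu$. A \emph{superpotential algebra} is an algebra quasi-isomorphic to a GDGA for which $\partial$ is Hamiltonian, that is, $i_\partial\omega\in D(\cA_\cyc)$.

We call such a presentation \emph{standard} if $\cA=k\langle x_i,x_i^*\rangle$ is free and $\omega=D\vartheta$, where $\vartheta=\sum x_i^*Dx_i$. In this case $\mu=\pm\kappa(\vartheta)$, where $\kappa(a\,Db)=\pm[a,b]$ is the commutator map on $\DR^1$.

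Let $\cB$ be a GDGA, or a nonnegatively graded free dg algebra, with a map to $A$. Put
\[
P(\cB)=\operatorname{cone}\bigl(A\otimes_\cB\Omega^1\cB\otimes_\cB A\to A\otimes A\bigr).
\]
This complex of projective $A$-bimodules computes $A\otimes^{\mathbf L}_\cB A$. An element $a\in\cB_r$ gives an element $\ov{Da}\in P(\cB)_{r+1}$.

\begin{lem}\label{hurewicz}
Let $r\geq1$. Suppose that $\Ho_0(\cB)=A$ and that $\Ho_i(\cB)=0$ for $0<i<r$. Then $P(\cB)\to A$ is an isomorphism on homology in degrees at most $r$, and $a\mapsto\ov{Da}$ induces an isomorphism $\Ho_r(\cB)\to\Ho_{r+1}(P(\cB))$.
\end{lem}
\begin{proof}
Let $I=\ker(\cB\to A)$, and consider the triangle $A\otimes^{\mathbf L}_\cB I\to A\to P(\cB)$. The first term has no homology below degree $r$, and has homology $\Ho_r(\cB)$ in degree $r$. The connecting map sends $\ov{Da}$ to $\pm1\otimes a$.
\end{proof}

So if $\Ho_0(\cB)=A$, then $\cB$ resolves $A$ if and only if $P(\cB)$ does. It also follows that $A$ has a free dg resolution with finitely many generators in each degree. To build one, start from a finite presentation and kill homology one degree at a time. At each stage the lemma identifies the bimodule to be killed with a syzygy of the perfect bimodule $A$, which is finitely generated by Schanuel's lemma.

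The next lemma records the duality behind \cite[Theorem 3.6.4]{Gin}.

\begin{lem}\label{strict}
Let $\fD$ be a GDGA of dimension $d\geq3$ with a map to $A$. Then $P(\fD)$ has a strict Poincar\'e structure $\theta_\fD$, whose image in $P(\fD)\otimes_{A^e}A$ is $\pm\ov{Dt}$. It is split if $d$ is odd or $\fD$ is standard. If $d$ is even, its middle form is induced from a nondegenerate form on a free $A_0^e$-module.
\end{lem}
\begin{proof}
The complex $P=P(\fD)$ has generators $1$ in degree $0$ and $\ov{Dt}$ in degree $d$. The part in degrees $1,\dots,d-1$ comes from $\Omega^1\cA[1]$. The space $\DR^2(\cA)$ is the space of flip coinvariants of $\Omega^1\cA[1]\otimes_{\cA^e}\Omega^1\cA[1]$, so we may put
\[
\theta_\fD=(1+T)\bigl(\omega\pm\ov{Dt}\otimes1\bigr).
\]
The components of $\partial\theta_\fD$ not involving $P_0$ vanish because $\partial$ preserves $\omega$. The map $P_1\to P_0$ is contraction with $\Delta$. So for the right choice of sign, the component in $P_{d-1}\otimes P_0$ is $\pm(\iota_\Delta\omega-D\mu)=0$. The remaining component vanishes by symmetry.

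Since $\omega$ is bisymplectic, $\theta_\fD$ is an isomorphism in every degree. In particular $P_1\cong P_{d-1}^\vee$ is free, as are the other terms. In the standard case the elements $\ov{Dx_i},\ov{Dx_i^*}$ of middle degree give a hyperbolic basis. The last assertion holds because $\cA\to A$ factors through $A_0$ as a map of graded algebras.
\end{proof}

\begin{prop}\label{necessary}
Suppose that $d\geq3$ and that $A$ is quasi-isomorphic to a GDGA $\fD$. Then $(P(\fD),\theta_\fD)\simeq(A,\lambda z[M])$ for some $\lambda\in k^\times$ and some central $z\neq1$. If $d$ is odd or $\fD$ is standard, then $\sigma(M,z)=0$.
\end{prop}
\begin{proof}
The map $\fD\to\Ho_0(\fD)\cong A$ is a quasi-isomorphism. The dimension of $\fD$ is the Calabi-Yau dimension $d$ of $A$ \cite[Theorem 4.3.7]{Dav}. The first claim follows from Lemmas \ref{strict} and \ref{units}. Here $z\neq1$, because $\ov{Dt}$ is exact and $[M]$ is not, by the proofs of \cite[Theorems 4.3.8 and 6.1.3]{Dav}. The second claim follows from (L1).
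\end{proof}

\subsection{Constructing a superpotential}\label{darboux}
\begin{prop}\label{sufficient}
Let $d\geq5$. If $\eta=z[M]$ is exact and $\sigma(M,z)=0$, then $A$ has a standard superpotential presentation.
\end{prop}
\begin{proof}
Write $d=2n+1$ or $d=2n+2$, so that $n\geq2$. Choose a free dg resolution $\cC\to A$ with finitely many generators in each degree. By (L1), choose a split model $(P,\theta)$ of $(A,\eta)$. We will construct a standard $\fD$ with $\Ho_0(\fD)=A$ and $P(\fD)\cong P$, after adjusting $P$. This suffices, by Lemma \ref{hurewicz}.

\smallskip
\emph{Step 1: matching the lower halves.} Put $E=P(\cC)_{\leq n}$ and $L=P_{\leq n}$. We may add a free summand in degree $n$ to $E$, by adjoining to $\cC$ generators $x,y$ with $|x|=n-1$ and $\partial y=x$. We may add one of any even rank to $L$, by adding $J\oplus J^\vee[d]$ to $P$, where $J$ is contractible and lies in degrees $n$ and $n+1$.

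A homotopy equivalence $P(\cC)\to P$ over $A$ restricts to a map $b:E\to L$, which is an isomorphism on homology below degree $n$. The module $\Ho_n(L)=\partial P_{n+1}$ is finitely generated, so after enlarging $E$ we may take $b$ to be surjective on $\Ho_n$. The cone of $b$ then has homology only in its top degree $n+1$, so this homology $K$ is stably free. Enlarging $E$ again, and extending $b$ by zero, makes $K$ free of even rank. There is no nonzero map $L\to K[n+1]$, so $E\simeq L\oplus K[n]$. After enlarging $P$ we therefore have a homotopy equivalence $e:L\to E$ over $A$.

Now replace the subcomplex $L$ of $P$ by $E$, composing the incoming differential with $e$. Also replace the quotient $L^\vee[d]$ by $E^\vee[d]$, composing the outgoing differential with $e^\vee$. The result is again split. Both it and $P$ map by homotopy equivalences to the complex in which only the first replacement is made, and their duality cycles have the same image there. So we may assume that $P_{\leq n}=E$.

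Let $\cE\subset\cC$ be generated by the generators of degree less than $n$. Then $\Ho_0(\cE)=A$ and $P(\cE)=E$. By Lemma \ref{hurewicz},
\begin{equation}\label{cycles}
\Ho_{n-1}(\cE)\xrightarrow{\ \sim\ }Z:=\Ho_n(E)=\partial P_{n+1},\qquad a\mapsto\ov{Da}.
\end{equation}

\smallskip
\emph{Step 2: a first potential.} Let $\cB=k\langle x_i\rangle$ be a finitely generated free dg algebra with $0\leq|x_i|<\lfloor d/2\rfloor$, and let $W\in\cB_\cyc$ be a cycle of degree $d-3$. Adjoin generators $x_i^*$ of degree $d-2-|x_i|$. Since $\DR^1$ of a free algebra is free as a left module on the differentials of the generators, the equation
\[
\partial\vartheta=DW,\qquad \vartheta=\textstyle\sum x_i^*Dx_i,
\]
defines the $\partial x_i^*$ uniquely. We have $\partial^2=0$, because $\sum\partial^2(x_i^*)Dx_i=\partial DW=0$. The form $\omega=D\vartheta$ is preserved, and Cartan's formula gives $i_\partial\omega=D(\pm W\pm i_\partial\vartheta)$. We obtain a standard GDGA $\fD(\cB,W)$ with Hamiltonian differential. Its new generators have degree at least $n\geq 2$, so its $\Ho_0$ is that of $\cB$.

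Take $\cB\subset\cC$ to be generated by all generators $x_i$ of degree less than $\lfloor d/2\rfloor$, and call the other generators $y_l$. The mixed complex formed by $\kappa:\DR^1(\cC)\to\cC$ and $D$ computes the Hochschild and cyclic homology of $A$ \cite[Proposition 4.1.6]{Dav}. The leading terms of a cyclic cycle mapping to $\eta$ are elements $\tau\in\cC_{d-1}$, $\phi\in\DR^1(\cC)_{d-2}$ and $W\in\cC_{d-3}$ with
\[
\eta=[D\tau],\qquad\partial\tau=\pm\kappa(\phi),\qquad\partial\phi=DW,\qquad\partial W=0\text{ in }\cC_\cyc.
\]
Since $\kappa D=0$, we may change $\phi$ by an exact form if we change $W$ by the corresponding boundary.

For degree reasons, the coefficient $\psi_l$ of $Dy_l$ in $\phi$ lies in $\cB$. After subtracting $D(\sum\pm\psi_ly_l)$ we therefore have $\phi=\sum\phi_iDx_i$. Then $DW=\partial\phi$ contains no $Dy_l$, so $W\in\cB_\cyc$ by Euler's identity. The displayed equations now say that $x_i^*\mapsto\phi_i$, $t\mapsto\pm\tau$ is a dg map from $\fD=\fD(\cB,W)$ to $\cC$.

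Put $Q=P(\fD)$. Extend the identity of $E$ to a chain map $P(\cC)\to P$, and let $g:Q\to P$ be the composite. It is the identity in degrees at most $n$. By Lemma \ref{strict}, $(g\otimes g)\theta_\fD$ represents $\pm\eta$. Changing the sign of $\theta$ if necessary, we get
\begin{equation}\label{homotopy}
(g\otimes g)\theta_\fD-\theta=\partial s,\qquad s\in(P\otimes_{A^e}P)_{d+1},\quad Ts=s.
\end{equation}
Below, a pair of subscripts denotes the component of a tensor in that bidegree.

\smallskip
\emph{Step 3: the case $d=2n+1$.} Here $\cB=\cE$. The strict complexes $P$ and $Q$ have the same lower half $E$. Each is therefore determined by its middle differential, that is, by the tensor
\[
H_P=(\partial\otimes1)\theta_{n+1,n}\quad\text{or}\quad H_Q=(\partial\otimes1)(\theta_\fD)_{n+1,n}
\]
in $E_n\otimes_{A^e}E_n$. By \eqref{homotopy}, $H_Q-H_P=\pm(\partial\otimes\partial)s_{n+1,n+1}$. By \eqref{cycles} and the symmetry of $s$, this is a finite sum of tensors
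\begin{equation}\label{hessian}
\ov{Da}\otimes\ov{Db}+(-1)^{n+1}\ov{Db}\otimes\ov{Da},
\end{equation}
where $a,b\in\cE_{n-1}$ are cycles.

On the other hand, $H_Q=\pm\sum_{|x_i|=n-1}\ov{D\partial x_i^*}\otimes\ov{Dx_i}$. Adding the cycle $ab$ to $W$ changes $\sum(\partial x_i^*)Dx_i$ by $\pm(a\,Db+(-1)^{n-1}b\,Da)$. Since $a$ and $b$ map to zero in $A$, this changes $H_Q$ by plus or minus \eqref{hessian}. We can therefore modify $W$ so that $H_Q=H_P$, and then $Q\cong P$.

\smallskip
\emph{Step 4: the case $d=2n+2$.} Here $\cB=\cE\langle u_l\rangle$ with $|u_l|=n$ and $\partial u_l=a_l\in\cE_{n-1}$. An element of $\cB_\cyc$ of degree $2n-1$ has the form $W=W_0+\sum b_lu_l$, with $W_0\in\cE_\cyc$ and $b_l\in\cE_{n-1}$. It is a cycle if and only if
\begin{equation}\label{master}
\partial b_l=0,\qquad\partial W_0=(-1)^n\textstyle\sum b_la_l.
\end{equation}
In that case $\partial u_l^*=\pm b_l$.

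By \eqref{cycles}, multiplication defines a map $\nu:Z\otimes_{A^e}Z\to\Ho_{2n-2}(\cE_\cyc)$. For the potential of Step 2, \eqref{master} gives
\[
\nu\bigl((\partial\otimes\partial)(\theta_\fD)_{n+1,n+1}\bigr)=\pm2\bigl[\textstyle\sum b_la_l\bigr]=0.
\]
The map $\partial\otimes\partial$ into $Z\otimes_{A^e}Z$ kills $(\partial s)_{n+1,n+1}$. So \eqref{homotopy} gives $\nu((\partial\otimes\partial)\theta_{n+1,n+1})=0$.

Choose a hyperbolic basis $e_l,e_l^*$ of $P_{n+1}$, and cycles $a_l',b_l'\in\cE_{n-1}$ corresponding to $\partial e_l,\partial e_l^*$ under \eqref{cycles}. We have just shown that $\sum b_l'a_l'$ is a boundary in $\cE_\cyc$. So \eqref{master} can be solved for these elements, giving a new pair $(\cB',W')$. The complex $P(\fD(\cB',W'))$ agrees with $P$ in degrees at most $n+1$, and the middle forms agree up to sign. By strict duality the two complexes are isomorphic.
\end{proof}

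\section{Central quotients of fundamental groups}
In this section $z\neq1$ is central in $G$, and $N=G/\langle z\rangle$. Our aim is to show that $\Ho_d(N;\QQ)=0$.

\subsection{Torsion in the quotient}
\begin{lem}\label{resolution}
There is a resolution $F$ of $\ZZ$ by finitely generated based free $\ZZ[N]$-modules, and a finite set $\Sigma\subset N$ that supports all matrix entries of all differentials of $F$.
\end{lem}
\begin{proof}
We use the construction of Shamash and Eisenbud \cite[\S7]{Eis}. Let $C$ be the integral chain complex of the universal cover $\widetilde M$, for a triangulation of $M$. There are $G$-linear maps $h_i:C\to C$ of degree $2i-1$ such that
\[
h_0=\partial,\qquad h_0h_1+h_1h_0=z-1,\qquad\sum_{a+b=i}h_ah_b=0\quad(i\geq2).
\]
Indeed, $z-1$ is null-homotopic because $C$ resolves $\ZZ$. For $i\geq2$, the earlier equations show that $\sum_{0<a<i}h_ah_{i-a}$ is a chain map. It has positive degree, so it is null-homotopic too. Only finitely many $h_i$ are nonzero, since $C$ is bounded.

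The complex $\bar C=C/(z-1)C$ computes the homology of $\widetilde M/\langle z\rangle\simeq S^1$. The map $h_1$ induces an isomorphism $\Ho_0(\bar C)\to\Ho_1(\bar C)$, because $\partial h_1v=zv-v$ for a vertex $v$. Let $F=\bigoplus_{l\geq0}\bar C[2l]$ with differential $\sum h_i$, where $h_i$ lowers $l$ by $i$. Filter by $l$. On the second page of the spectral sequence only $\ZZ$ in degree zero remains. So $F$ is a resolution, and its differentials are assembled from finitely many matrices.
\end{proof}

We need the following form of Papasoglu's width estimate, which Nabutovsky proves for polyhedra as well as for manifolds.

\begin{thm}[{\cite[Theorem 1.1 and \S2]{Nab}}]\label{width}
Let $Y$ be a compact $n$-dimensional Riemannian polyhedron in which every ball of radius $r$ has volume less than $2r^n/n!$. Then $Y$ has an open cover of multiplicity at most $n$ by sets that each lie in a ball of radius $r$.
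\end{thm}

\begin{lem}\label{primes}
Only finitely many primes occur as orders of elements of $N$.
\end{lem}
\begin{proof}
Enlarge $\Sigma$ to a finite symmetric generating set containing $1$, and let $\rho$ be the left invariant word metric. Fix $n\geq\max(2,|\Sigma|^8)$. Order $N\times\{0,\dots,n\}$ by declaring $(g,i)\leq(h,l)$ when $\rho(g,h)\leq l-i$. Let $\Pi$ be the order complex, on which $N$ acts freely. Its maximal simplices are the chains $(g_0,0)<\dots<(g_n,n)$ with $g_{i-1}^{-1}g_i\in\Sigma$. Call $g_0$ the origin of such a simplex. Metrise the simplex by placing $(g_i,i)$ at $e_1+\dots+e_i\in\RR^n$. These metrics agree on common faces, and each maximal simplex has volume $1/n!$.

For $a\in N$, let $f_a$ be the function that is affine on simplices and satisfies $f_a(g,i)=\rho(a,g)$. Its partial derivatives in the above coordinates lie in $[-1,1]$, so it is $\sqrt n$-Lipschitz. Let $x$ and $y$ lie in maximal simplices with origins $a$ and $b$. Then $f_a(x)\leq n$ and $f_a(y)\geq\rho(a,b)-n$, so
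\begin{equation}\label{distance}
\rho(a,b)\leq2n+\sqrt n\,\dist(x,y).
\end{equation}
A ball of radius $r=\sqrt n$ therefore meets at most $|\Sigma|^{3n}|\Sigma|^n\leq r^n$ maximal simplices, and has volume at most $r^n/n!$.

Suppose that $H\subset N$ has prime order $p$, where $p$ is not the order of any element of length at most $4n$. We will derive a contradiction. For $1\neq h\in H$ and $a\in N$ we have $\rho(a,ha)=\rho(1,a^{-1}ha)>4n$. So $\Pi/H$ is a simplicial complex, and by \eqref{distance} the $H$-translates of any $r$-ball are disjoint.

Apply Theorem \ref{width} to a finite connected $n$-dimensional subcomplex $Y\subset\Pi/H$. The principal $H$-bundle over $Y$ is trivial on each member of the resulting cover. A cover of multiplicity at most $n$ can be refined to $n$ families of pairwise disjoint open sets. So the classifying map $Y\to BH$ factors through the quotient of the $n$-fold join of $H$, which has dimension $n-1$. It follows that $\Ho_n(\Pi/H;\FF_p)\to\Ho_n(H;\FF_p)$ is zero.

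On the other hand, there is an $N$-equivariant, augmentation-preserving chain map $F_{\leq n}\to C_*(\Pi)$. We construct it inductively, sending each basis element of degree $i$ into the contractible subcomplex $\Pi_{\leq(1,i)}$. This is possible because that subcomplex contains $\Pi_{\leq(s,i-1)}$ for every $s\in\Sigma$. Now $F$ is also a free resolution over $\ZZ[H]$. So the composite
\[
\Ho_n(\FF_p\otimes_HF_{\leq n})\to\Ho_n(\Pi/H;\FF_p)\to\Ho_n(H;\FF_p)=\FF_p
\]
is surjective, which is a contradiction.
\end{proof}

\subsection{Homology of the quotient}
\begin{prop}\label{quotient}
We have $\Ho_d(N;\QQ)=0$.
\end{prop}
\begin{proof}
Choose a prime $p$ that is not the order of an element of $N$. Adjoin to $G$ a central element $w$ with $w^p=z$, obtaining a group $G'$ in which $G$ is normal of index $p$. A nontrivial finite subgroup of $G'$ would have order $p$ and would embed in $G'/\langle w\rangle=N$. So $G'$ is torsion-free. By Serre's theorem \cite[VIII.3.1]{Bro} it has the same cohomological dimension $d$ as $G$.

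The class of the central extension $\langle w\rangle\to G'\to N$ is $p$ times that of $\langle z\rangle\to G\to N$. It vanishes modulo $p$, so the Gysin sequence gives a surjection
\[
0=\Ho^{d+1}(G';\FF_p)\to\Ho^d(N;\FF_p).
\]
The group $\Ho_d(N;\ZZ)$ is finitely generated by Lemma \ref{resolution}, so it is finite.
\end{proof}

\section{Computing the twisted signature}
\subsection{Maps to tori}
Put $\Lambda=\ZZ^j$, written multiplicatively in this section, and $R=k[\Lambda]$. Let
\[
\varepsilon:L_d(R)\to\ZZ/2
\]
be the Euler characteristic, modulo two, of the component $I=\{1,\dots,j\}$ in (L3). It is unchanged by extending $k$.

\begin{lem}\label{laurent}
The map $\delta_*:L_d(R)\to L_d(R^e)$ is injective.
\end{lem}
\begin{proof}
Let $x_1,\dots,x_j$ be a basis of $\Lambda$. Then $R^e$ is the Laurent ring over $\delta(R)$ in the variables $t_i=x_i\otimes1$, and $\bar t_i=\delta(x_i)^{-1}t_i$. So it suffices to show that $L_d(S)\to L_d(S[t^{\pm1}])$ is injective in the situation of (L2).

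Let $x$ be in the kernel, and represent its image in $L_d(S[t])$ as in (L2). Dualising, we get a complex $E$ with $E[t^{-1}]$ acyclic and a nondegenerate hermitian chain pairing $\varphi:E\times E\to S[t]$, linear in the first variable. Setting $t=0$ shows that $x$ is the class of $(E/tE,\varphi_0)$, where a subscript $l$ denotes the coefficient of $t^l$. Some power $t^l$ is null-homotopic on $E$. So $E$ is a homotopy summand of $E/t^lE$, and is perfect over $S$.

Since $E[t^{-1}]$ is contractible, $\varphi=\partial\psi$ for a pairing $\psi$ with values in $S[t^{\pm1}]$. By averaging we may take $\psi$ hermitian. Then $\psi_0$ is a hermitian null-homotopy of the pullback of $\varphi_0$ along $E\to E/tE$. These data form a null-cobordism provided that the chain pairing $\psi_0:tE\times E\to S$ is nondegenerate. This pairing is isomorphic to $\psi_{-1}:E\times E\to S$, whose adjoint is, up to a shift, the composite
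\[
E\xrightarrow{\ \psi\ }\Hom_{S[t]}\bigl(E,S[t^{\pm1}]/S[t]\bigr)\to\Hom_{S[t]}\bigl(E,S((t^{-1}))/S[t]\bigr)=\Hom_S(E,S).
\]
The first map is a quasi-isomorphism, since composing it with the connecting isomorphism gives the adjoint of $\varphi$. The second is one because $t$ acts invertibly on $S((t^{-1}))/S[t^{\pm1}]$. Hence $x=0$.
\end{proof}

\begin{prop}\label{nonzero}
Let $f:M\to(S^1)^j$ be a smooth map with regular fibre $X$. Let $z\in G$ be central, with $f_*(z)=w^2$ for some $w\in\Lambda$. Then the image of $\sigma(M,z)$ in $L_d(R^e)$ is $\delta_*x$ for a class $x\in L_d(R)$ with $\varepsilon(x)\equiv\chi(X)\pmod 2$. In particular, $\sigma(M,z)\neq0$ if $\chi(X)$ is odd.
\end{prop}
\begin{proof}
Let $(K,\theta)$ be the Poincar\'e complex of $M$ with coefficients in $R$. The image of $\sigma(M,z)$ is represented by $\delta_*K$ with duality class $(w^2\otimes1)\delta_*\theta$. Multiplication by a central element $c$ carries a duality class to $c\bar c$ times itself, and
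\[
w^2\otimes1=(w\otimes1)\,\ov{(w\otimes1)}\,\delta(w).
\]
So the image is $\delta_*x$, where $x=[K,w\theta]$. The class $w\theta$ is $T$-invariant because $w^2$ acts on $K$ by a map homotopic to the identity, as $z$ does on the chains of $\widetilde M$.

To compute $\varepsilon(x)$ we may assume that $i=\sqrt{-1}\in k$. Put $c=\frac12(1+w)+\frac i2(1-w)$. The involution is $k$-linear, so $c\bar c\equiv w$ modulo $w^2-1$. Multiplication by $c$ is therefore a homotopy equivalence $(K,\theta)\to(K,w\theta)$. So over this field $x$ is the symmetric signature of $(M,f)$.

Finally, $(M,f)$ is bordant to a disjoint union of products $X_I\times(S^1)^I$ mapping to the coordinate subtori, with $X_I=X$ for $I=\{1,\dots,j\}$. Hence $\varepsilon(x)\equiv\chi(X)$. The last assertion follows from Lemma \ref{laurent}.
\end{proof}

\subsection{Forms over smooth algebras}
In even dimensions a general GDGA only shows that $\sigma(M,z)$ comes from a smooth algebra. Over the reals this is still very restrictive.

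\begin{prop}\label{hodge}
Let $k=\RR$, let $d$ be even, and let $A_0\to R$ be a homomorphism from a smooth algebra. If $x\in L_d(R)$ and $\delta_*x$ is in the image of $L_d(A_0^e)$, then $x$ is in the image of $L_d(\RR)$.
\end{prop}
\begin{proof}
Let $q$ be a nondegenerate form on $(A_0^e)^r$ whose class maps to $\delta_*x$. For a complex representation $V$ of $A_0$, let $E_V$ be the bimodule of antilinear endomorphisms of $V$. It has the nondegenerate hermitian form $\operatorname{tr}(ee')$, for which $a\otimes b$ and $b\otimes a$ are adjoint. So $q$ defines a nondegenerate $\pm$-hermitian form on $E_V^r$, natural for isomorphisms of $V$.

Let $\TT=\Hom(\Lambda,\CC^\times)$. Its points give one-dimensional representations of $A_0$, so we obtain a hermitian bundle on $\TT$. At $\xi\in\TT$, the element $\delta(g)$ acts by $\xi(g)/\ov{\xi(g)}$. The class $\sgn$ of this bundle is therefore the pullback of $\sgn(x)$ along $\xi\mapsto\xi/\bar\xi$, which is an isomorphism on rational cohomology. Let $\alpha\in\Ho^l(\TT;\QQ)$ be its component in an even degree $l\geq2$. We will show that $\alpha=0$. It then follows from (L4) that $x$ is induced from its value in $L_d(\RR)$ at the trivial character.

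Let $Y=\Hom(A_0,\operatorname{Mat}_2(\CC))$. This is a smooth affine scheme of finite type, since $A_0$ is smooth. The same construction gives a $\mathrm{GL}_2(\CC)$-equivariant hermitian bundle on $Y$. So the degree $l$ part of its class $\sgn$ lies in
\[
\mathcal H=\ker\bigl(a^*-p^*:\Ho^l(Y)\to\Ho^l(\mathrm{GL}_2\times Y)\bigr),
\]
where $a$ is the action and $p$ is the projection. Its pullback along the direct sum map $\TT\times\TT\to Y$ is $\alpha\times1+1\times\alpha$. This is because the off-diagonal part of $E_{\xi\oplus\xi'}$ is a sum of two isotropic sub-bimodules, and so contributes nothing.

We now use mixed Hodge theory \cite{Del}. Morphisms of mixed Hodge structures are strict for the Hodge filtration. For a smooth variety, $F^l\Ho^l$ is the space of logarithmic $l$-forms, and such a form is determined by its cohomology class. The space $\mathcal H$ is a mixed Hodge substructure, and $\Ho^l(\TT\times\TT;\CC)$ equals its $F^l$. So there is a logarithmic $l$-form $\beta$ on $Y$ that satisfies $a^*\beta=p^*\beta$ and pulls back to $\alpha\times1+1\times\alpha$. Here $\alpha$ is regarded as a translation invariant form.

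The equation $a^*\beta=p^*\beta$ implies that $\beta$ is killed by contraction with the vector field of any $\gamma\in\mathfrak{gl}_2$. This vector field vanishes at the point $o\in Y$ given by two copies of the trivial character. Its linearisation on
\[
T_oY=\mathfrak{gl}_2\otimes\Der(A_0,\CC)
\]
is $\operatorname{ad}\gamma\otimes1$. As $Y$ is smooth, we may differentiate at $o$ in any direction. We find that $\beta_o$ is killed by contraction with all of $\mathfrak{sl}_2\otimes\Der(A_0,\CC)$.

This subspace contains the image of $(v,-v)$ for every $v\in T_1\TT$. Thus $i_v\alpha\times1=1\times i_v\alpha$. Since $i_v\alpha$ has positive degree, it must vanish. This holds for all $v$, so $\alpha=0$.
\end{proof}

\subsection{Circle actions}
Suppose that $S^1=\RR/\ZZ$ acts smoothly and effectively on $M$. The action lifts to a flow on $\widetilde M$ commuting with $G$. Its time one map is a central element $z\in G$, and $z\neq1$ by a theorem of Conner and Raymond \cite{CR}. Let $\iota$ be the involution of $M$ given by the element of order two in $S^1$.

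\begin{prop}\label{vanish}
If the normal bundle of the fixed set $M^\iota$ has a nowhere zero section, then $\sigma(M,z)=0$.
\end{prop}
\begin{proof}
Choose an invariant metric. On an equivariant tubular neighbourhood of $M^\iota$, the inner product with the section is a submersion $h$ satisfying $h\circ\iota=-h$. Away from $M^\iota$, functions with this symmetry are sections of a real line bundle on the quotient manifold. By transversality we may therefore extend $h$ from a smaller neighbourhood to such a function on $M$ with $0$ as a regular value. Put $U=\{h\leq0\}$. Then $M=U\cup\iota U$ and $U\cap\iota U=\partial U$.

Let $C$ be the singular chain complex of $\widetilde M$ over $k$, and let $C_U$ be the subcomplex of chains over $U$. Let $J$ be the time $1/2$ map of the flow. It lifts $\iota$, satisfies $J^2=z$, and is equivariantly homotopic to the identity. Since $\iota$ preserves orientation, averaging gives an $\iota$-invariant fundamental cycle $c=c_1+c_2$ of $M$, with $c_1$ in $U$ and $c_2$ in $\iota U$. Let $\nabla:C_*(M)\to C\otimes_AC$ be the symmetrised Alexander--Whitney map, and put
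\[
\theta=(1\otimes J)\nabla c.
\]
This cycle is homologous to the Poincar\'e duality cycle $\nabla c$. By naturality $(J\otimes J)\nabla c=\nabla c$. So $T\theta=(J\otimes1)\nabla c=z\theta$, with $z$ acting on the first factor.

Now induce along $\delta$, obtaining complexes $P_U\subset P$ over $A^e$. Put $\theta'=(z\otimes1)\delta_*\theta$. It represents $z[M]$. It is strictly $T$-invariant, since $\ov{(z\otimes1)}\,\delta(z)=z\otimes1$.

The part of $\theta'$ coming from $c_1$ has its first factor in $P_U$, and the part coming from $c_2$ has its second factor in $P_U$. So $\theta'$ maps to zero in $(P/P_U)\otimes(P/P_U)$, and defines a cycle in $(P/P_U)\otimes P_U$. Up to the unit $z\otimes1$, this cycle is induced from $(1\otimes J)\nabla c_2$. It is nondegenerate, by excision and Poincar\'e--Lefschetz duality for $(\iota U,\partial U)$. So $P\to P/P_U$ is a null-cobordism of $(P,\theta')$.
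\end{proof}

\section{Main results}
\subsection{Two topological obstructions}
\begin{thm}\label{exact}
The exact nondegenerate classes in $\HH_d(k[\pi_1(M)])$ are precisely the $\lambda z[M]$ with $\lambda\in k^\times$ and $z\neq1$ central in $\pi_1(M)$. In particular, $k[\pi_1(M)]$ is exact Calabi-Yau if and only if $\pi_1(M)$ has nontrivial centre.
\end{thm}
\begin{proof}
By Lemma \ref{units} we need only decide when $z[M]$ is exact. It is not exact for $z=1$, by the proof of \cite[Theorem 6.1.3]{Dav}. Let $z\neq1$. The Connes sequence splits over the conjugacy classes of $G$, and $z[M]$ lies in the summand indexed by $z$. Since $z$ has infinite order, Burghelea's theorem \cite{Bur} identifies that summand of $\HC_d(A)$ with $\Ho_d(G/\langle z\rangle;k)$. This is zero by Proposition \ref{quotient}. So $z[M]$ maps to zero in $\HC_d(A)$, and is therefore exact.
\end{proof}

\begin{thm}\label{criterion}
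Let $d\geq5$. The following are equivalent.
\begin{enumerate}
\item There is a central element $z\neq1$ of $\pi_1(M)$ with $\sigma(M,z)=0$.
\item The algebra $k[\pi_1(M)]$ has a standard superpotential presentation.
\end{enumerate}
If $d$ is odd, they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item The algebra $k[\pi_1(M)]$ is a superpotential algebra.
\item The algebra $k[\pi_1(M)]$ is quasi-isomorphic to a GDGA.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{exact} and Proposition \ref{sufficient} give $(1)\Rightarrow(2)$. Clearly $(2)\Rightarrow(3)\Rightarrow(4)$. Proposition \ref{necessary} gives $(2)\Rightarrow(1)$, and gives $(4)\Rightarrow(1)$ when $d$ is odd.
\end{proof}

\begin{thm}\label{obstruction}
Let $d\geq3$ and $j\geq1$. Let $f:M\to(S^1)^j$ be a smooth map with a regular fibre of odd Euler characteristic, and suppose that $f_*$ sends the centre of $\pi_1(M)$ into $2\ZZ^j$. Then $k[\pi_1(M)]$ has no standard superpotential presentation. If $d$ is odd, or if $k\subset\RR$, then it is not quasi-isomorphic to any GDGA, and so is not a superpotential algebra.
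\end{thm}
\begin{proof}
By Proposition \ref{nonzero}, $\sigma(M,z)\neq0$ for every central $z$. Proposition \ref{necessary} then excludes standard presentations, and excludes all GDGAs if $d$ is odd.

Suppose that $d$ is even, that $k\subset\RR$, and that $A$ is quasi-isomorphic to a GDGA built on the smooth algebra $A_0$. Extend scalars to $\RR$. By Proposition \ref{necessary}, Lemma \ref{strict} and (L1), some $\sigma(M,z)$ is in the image of $L_d(A_0^e)$. By Proposition \ref{hodge}, the class $x$ of Proposition \ref{nonzero} then comes from $L_d(\RR)$. Since $j\geq1$, this gives $\varepsilon(x)=0$, which contradicts the hypothesis on the fibre.
\end{proof}

\begin{thm}\label{circle}
Let $d\geq5$, and let the circle act smoothly and effectively on $M$. Suppose that the fixed set of the element of order two has a nowhere zero normal vector field. Then $k[\pi_1(M)]$ has a standard superpotential presentation. This applies in particular if all stabilisers have odd order, or if that fixed set has dimension less than $d/2$.
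\end{thm}
\begin{proof}
Combine Proposition \ref{vanish} and Theorem \ref{criterion}. In the first special case the fixed set is empty. In the second, the rank of its normal bundle exceeds its dimension.
\end{proof}

\subsection{Mapping tori and counterexamples}
Let $X$ be a closed, connected, oriented, aspherical manifold of positive dimension with $\chi(X)$ odd. Its dimension is then divisible by four. By Gottlieb's theorem \cite{Got}, $\pi_1(X)$ has trivial centre. By Borel's theorem \cite{Bor}, any finite group acting effectively on $X$ therefore embeds in $\operatorname{Out}(\pi_1(X))$.

Suppose that $\ZZ^j$ acts smoothly on $X$ through a finite group, preserving orientation. Then $(X\times\RR^j)/\ZZ^j$ is an oriented aspherical manifold that fibres over $(S^1)^j$ with fibre $X$. The image in $\ZZ^j$ of a central element of its fundamental group acts trivially in $\operatorname{Out}(\pi_1(X))$. Hence
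\begin{equation}\label{borel}
\text{the centre maps into the kernel of the action of $\ZZ^j$ on $X$.}
\end{equation}

\begin{cor}\label{parity}
Let $X$ be as above, and let $M$ be the mapping torus of an orientation-preserving diffeomorphism of $X$ of finite order $n$. Then $k[\pi_1(M)]$ is exact Calabi-Yau. It is a superpotential algebra if and only if $n$ is odd.
\end{cor}
\begin{proof}
The dimension of $M$ is odd and at least five. The circle $\RR/n\ZZ$ acts effectively on $M$, with stabilisers of order dividing $n$. So the centre of $\pi_1(M)$ is nontrivial, and Theorem \ref{exact} applies. If $n$ is odd, apply Theorem \ref{circle}. If $n$ is even, the centre maps into $n\ZZ\subset2\ZZ$ by \eqref{borel}, so Theorem \ref{obstruction} applies.
\end{proof}

\begin{cor}\label{examples}
For every $d\geq5$ there is a closed oriented aspherical $d$-manifold $M$, with an effective circle action, such that $k[\pi_1(M)]$ is exact Calabi-Yau and has no standard superpotential presentation. If $d$ is odd or $k\subset\RR$, then $k[\pi_1(M)]$ is not a superpotential algebra. The fundamental group algebra of some double cover of $M$ is a superpotential algebra.
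\end{cor}
\begin{proof}
Let $X$ be the minimal resolution of the $(\ZZ/5)^5$-cover of $\CC\mathbb{P}^2$ branched along the six lines through pairs of four general points. Hirzebruch \cite{Hir} showed that $X$ is a compact quotient of the complex ball, and so is aspherical, with $\chi(X)=3\cdot5^4$. The symmetric group on the four points permutes the lines, and its elements lift to $X$. So an extension of this symmetric group by $(\ZZ/5)^5$ acts effectively and holomorphically on $X$. A Sylow 2-subgroup is dihedral of order eight, and contains $(\ZZ/2)^2$.

For $j=1,2$ put $M_j=(X\times\RR^j)/\ZZ^j$, where $\ZZ^j$ acts on $X$ through an effective action of $(\ZZ/2)^j$. The torus $\RR^j/2\ZZ^j$ acts effectively on $M_j$. Write $d=4+j+2r$ with $j\in\{1,2\}$ and $r\geq0$, and let $M$ be the product of $M_j$ with $r$ surfaces of genus two. It has a circle action, so its fundamental group algebra is exact Calabi-Yau.

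Pinch each of the surfaces onto a 2-torus. Together with the projection of $M_j$, this gives a map $M\to(S^1)^{d-4}$ with regular fibre $X$. The surface groups have trivial centre, so by \eqref{borel} the centre of $\pi_1(M)$ maps into $2\ZZ^{d-4}$. Now apply Theorem \ref{obstruction}.

Finally, the double cover of $M$ corresponding to $2\ZZ\times\ZZ^{j-1}\subset\ZZ^j$ has a circle as a direct factor. So Theorem \ref{circle} applies to it.
\end{proof}

\section{Future directions}
\subsection{Low dimensions}
Theorem \ref{exact} holds in every dimension, and Proposition \ref{vanish} applies to every aspherical 3-manifold with an effective circle action. However, Proposition \ref{sufficient} needs $d\geq5$. In dimensions three and four the potential affects $\Ho_0(\fD)$, and the complex $P(\fD)$ cannot detect an idempotent kernel of $\Ho_0(\fD)\to A$. We do not know whether every aspherical 3-manifold with an effective circle action gives a superpotential algebra.

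\subsection{Even dimensions}
For even $d$, Theorem \ref{criterion} characterises only standard presentations. Proposition \ref{hodge} rules out the others in our examples when $k\subset\RR$, but it relies on rational cohomology, and over $\CC$ the twisted signature has order at most two. We do not know whether the even-dimensional manifolds of Corollary \ref{examples} have nonstandard superpotential presentations over $\CC$.

\end{document}
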